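# A Graph-Cover Theorem for Arbitrary Complex-Valued Factor Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

The sum-product algorithm (SPA) is widely used to approximate partition functions of factor graphs. For non-negative local functions, Vontobel's graph-cover theorem explains what is being computed: the Bethe partition function is the exponential growth rate of the average partition function of the $M$-covers. Huang and Vontobel obtained such a statement for double-edge factor graphs that satisfy a global smallness condition.

In this paper, we prove a graph-cover theorem for all factor graphs with complex-valued local functions. The growth rate, maximized over arbitrarily small perturbations of the local functions, equals a min-max value of the pseudo-dual Bethe function. This value is zero or is reached along approximate SPA fixed points. An example shows that the perturbation cannot be omitted in general. For all factor graphs outside a proper algebraic subset it can be omitted, and we obtain exact asymptotics in terms of true, possibly complex, SPA fixed points. Finally, we replace the global smallness condition by a condition on each function node separately, with the best possible constant.

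## 1 Introduction

Many quantities in statistical mechanics, coding theory, and quantum information processing are partition functions of normal factor graphs (NFGs), or, equivalently, values of tensor networks. The SPA, also called belief propagation, approximates them by local computations.

For standard NFGs (S-NFGs), whose local functions are non-negative, this approximation is well understood. Yedidia *et al.* [YFW05] related SPA fixed points to stationary points of the Bethe free energy function, whose minimum defines the Bethe partition function $Z_{\mathrm B}(\mathsf N)$. Vontobel [Von13] proved that
$$
\limsup_{M\to\infty}Z_{\mathrm B,M}(\mathsf N)=Z_{\mathrm B}(\mathsf N), \tag{1}
$$
where $Z_{\mathrm B,M}(\mathsf N)$ is the $M$-th root of the average partition function of the $M$-covers of $\mathsf N$.

Double-edge NFGs (DE-NFGs) [CV17] have complex local functions that satisfy positive semi-definiteness constraints. Huang and Vontobel [Hua24, HV25] conjectured that (1) holds for them, with the largest Bethe value of a positive semi-definite SPA fixed point on the right-hand side. They proved this under a condition that bounds a product over all function nodes.

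The SPA is also applied to networks without any positivity, such as operator networks and classical models with complex weights [TGM+26]. For these there is no free energy function to minimize. The method of types fails because of cancellations, and the fixed point with the largest Bethe value in modulus can be irrelevant to the covers (Example 1). We determine what replaces (1) in this generality.

### 1.1 Main Contributions

Fix the graph and the alphabets. The complex-valued NFGs on them form a finite-dimensional vector space $\mathcal V$, which we equip with the maximum norm. Let $Z_M(\mathsf N)$ be the average partition function of the $M$-covers of $\mathsf N$, and define
$$
|Z_{\mathrm B,M}(\mathsf N)|\triangleq|Z_M(\mathsf N)|^{1/M},\qquad
Z^{\delta}_{\mathrm B,M}(\mathsf N)\triangleq\max_{\|\mathsf N'-\mathsf N\|\le\delta}|Z_{\mathrm B,M}(\mathsf N')| .
$$

Let $h_{\mathsf N}=\prod_fZ_f/\prod_eZ_e$ be the pseudo-dual Bethe function. It is defined on the manifold $\mathcal P$ of complex messages, taken up to scaling, for which all $Z_e\ne0$. Let $\mathcal L\subset\mathcal P$ be the set on which the two messages on each edge are complex conjugates of each other. If $\mathcal P$ has complex dimension $n$, then $\mathcal L$ is a compact oriented manifold of real dimension $n$. Section 2 gives the details.

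**Definition 1.** The *min-max Bethe partition function* is
$$
W(\mathsf N)\triangleq\inf_{\mathcal C}\ \max_{P\in\operatorname{supp}\mathcal C}|h_{\mathsf N}(P)|,
$$
where $\mathcal C$ ranges over the smooth singular $n$-cycles in $\mathcal P$, with complex coefficients, that are homologous to $\mathcal L$.

**Theorem 2 (graph-cover theorem).** *For every complex-valued NFG $\mathsf N$,*
$$
\lim_{\delta\downarrow0}\ \liminf_{M\to\infty}Z^{\delta}_{\mathrm B,M}(\mathsf N)
=\lim_{\delta\downarrow0}\ \limsup_{M\to\infty}Z^{\delta}_{\mathrm B,M}(\mathsf N)=W(\mathsf N).
$$
*If $\mathsf N$ is an S-NFG, then $W(\mathsf N)=Z_{\mathrm B}(\mathsf N)$.*

The perturbation is necessary. In Example 3, $Z_M(\mathsf N)=0$ for every $M$, although $W(\mathsf N)\ge1/2$.

Let $R(P)$ be the mismatch between the beliefs computed at the two ends of the edges. It vanishes exactly at SPA fixed points. Let $\mathcal K(\mathsf N)$ be the set of all $c>0$ for which some sequence $P_k$ satisfies $R(P_k)\to0$ and $|h_{\mathsf N}(P_k)|\to c$.

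**Theorem 3.** *For every complex-valued NFG $\mathsf N$, the set $\mathcal K(\mathsf N)$ is finite, and $W(\mathsf N)\in\mathcal K(\mathsf N)\cup\{0\}$.*

For an SPA fixed point $\mu$, let $J_\mu$ be the Jacobian at $\mu$ of the parallel SPA update, acting on messages up to scaling. Regular NFGs are specified in Definition 10.

**Theorem 4.** *Let $\mathsf N$ be regular. Then $W(\mathsf N)>0$, and there are SPA fixed points $\mu_1,\dots,\mu_k$, $k\ge1$, with $|h_{\mathsf N}(\mu_i)|=W(\mathsf N)$, and non-zero integers $n_i$, such that*
$$
Z_M(\mathsf N)=\sum_{i=1}^k\frac{n_i}{\sqrt{\det(I-J_{\mu_i})}}\;h_{\mathsf N}(\mu_i)^M+O\!\left(\frac{W(\mathsf N)^M}{M}\right). \tag{2}
$$
*Moreover, $\limsup_{M}|Z_{\mathrm B,M}(\mathsf N)|=W(\mathsf N)$.*

*The non-regular NFGs lie in a proper algebraic subset of $\mathcal V$. For Lebesgue-almost every $\mathsf N\in\mathcal V$ we have $k=1$, so that the limit exists.*

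A proper algebraic subset also has measure zero among real NFGs, among S-NFGs, and among DE-NFGs. Thus almost every member of each class is regular.

The last theorem identifies the relevant fixed point by a local test. Here $\mathring f$ denotes the local function $f$ after a loop-calculus transform (LCT).

**Theorem 5.** *Let $\mu$ be an SPA fixed point of a complex-valued NFG $\mathsf N$. Suppose that an LCT at $\mu$ satisfies*
$$
\sum_{\boldsymbol x}|\mathring f(\boldsymbol x)|<2\,|\mathring f(\boldsymbol 0)|\qquad\text{for every function node }f. \tag{3}
$$
*Then $W(\mathsf N)=|h_{\mathsf N}(\mu)|$ and, for a suitable square root,*
$$
Z_M(\mathsf N)=h_{\mathsf N}(\mu)^M\bigl(\det(I-J_\mu)^{-1/2}+o(1)\bigr).
$$
*The constant $2$ cannot be increased.*

These results relate to earlier work as follows.

- The condition in [Hua24, Chapter 6] is $\prod_f\sum_{\boldsymbol x}|\mathring f(\boldsymbol x)|<\frac32\prod_f|\mathring f(\boldsymbol 0)|$. It implies (3). Unlike that condition, (3) does not become more restrictive as the graph grows.
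- We start from the symmetric-subspace transform (SST) of [Hua24, Chapter 5], which was proposed there as a route to more general graph-cover theorems. The description of SPA fixed points as stationary gauges is due to Chertkov and Chernyak [CC06]. For S-NFGs, the determinant factor in (2) appears in Mori's work [Mor13].
- Deforming a cycle onto critical points is a classical method; see [PWM24], and [BMP22] for critical points at infinity. Duistermaat and van der Kallen [DvdK98] related constant terms of powers of a Laurent polynomial to its critical values, including those at infinity. The finiteness in Theorem 3 adapts an argument of Kurdyka, Orro, and Simon [KOS00].
- Deformation alone gives only the upper bound in Theorem 2. The main new step is the lower bound, which needs no assumption on the critical points.

### 1.2 Structure of this Paper

Section 2 fixes the notation, and Section 3 develops a tilted version of the SST. Section 4 proves Theorem 2, and Section 5 proves Theorems 3 and 4. Section 6 proves Theorem 5 and gives the examples. Section 7 lists open problems. Some longer proofs are deferred to the appendices.

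## 2 Preliminaries

### 2.1 Normal Factor Graphs and Finite Graph Covers

Let $(\mathcal F,\mathcal E)$ be a finite graph without isolated nodes; loops and parallel edges are allowed. Every edge $e$ has an alphabet $\{0,\dots,d_e-1\}$ with $d_e\ge2$, and two *sockets* $e^+$ and $e^-$. The set of sockets at a function node $f$ is denoted by $\partial f$.

An NFG $\mathsf N$ assigns to every node a complex-valued local function $f(\boldsymbol x_{\partial f})$. Its partition function $Z(\mathsf N)$ is the sum of $\prod_ff(\boldsymbol x_{\partial f})$ over all assignments with $x_{e^+}=x_{e^-}$ for all $e$.

An $M$-cover consists of $M$ copies of every node. The copies of $e^+$ are joined to the copies of $e^-$ according to a permutation $\sigma_e$. The number $Z_M(\mathsf N)$ is the average of the partition function over all choices of $(\sigma_e)_e$. It is a polynomial on $\mathcal V$ of degree $M|\mathcal F|$ with non-negative coefficients.

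### 2.2 Messages and the SPA

Let $a_e,b_e\in\mathbb C^{d_e}\setminus\{0\}$ be the messages that enter the nodes at $e^+$ and $e^-$, respectively. Let $Z_f$ be the contraction of $f$ with its incoming messages, and let $Z_e\triangleq b_e^{\mathsf T}a_e$.

If $Z_e\ne0$, the two messages are described up to scaling by
$$
P_e\triangleq a_eb_e^{\mathsf T}/Z_e .
$$
We therefore define
$$
\mathcal P\triangleq\prod_e\{P_e\in\mathbb C^{d_e\times d_e}\mid P_e^2=P_e,\ \operatorname{tr}P_e=1\}.
$$
This is a closed complex submanifold of $\mathbb C^D$, $D\triangleq\sum_ed_e^2$. Its dimension is $n=2m$, where $m\triangleq\sum_e(d_e-1)$. The pseudo-dual Bethe function is the polynomial
$$
h(P)=h_{\mathsf N}(P)\triangleq\frac{\prod_fZ_f}{\prod_eZ_e}
=\sum_{\boldsymbol x}\prod_ff(\boldsymbol x_{\partial f})\prod_eP_e(x_{e^+},x_{e^-}).
$$

Suppose that $h(P)\neq0$. Let $u_e$ and $w_e$ be the gradients of $\sum_f\log Z_f$ with respect to $a_e$ and $b_e$. By multilinearity, $u_e^{\mathsf T}a_e=w_e^{\mathsf T}b_e=1$. The SPA update replaces $(a_e,b_e)$ by $(w_e,u_e)$. An *SPA fixed point* is a point of $\mathcal P$ with $h\ne0$ at which $w_e\propto a_e$ and $u_e\propto b_e$ for all $e$.

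The diagonals of $a_eu_e^{\mathsf T}$ and $w_eb_e^{\mathsf T}$ are the marginals on $e$ of the two adjacent node beliefs. We define the *residual*
$$
R(P)\triangleq(R_e)_e,\qquad R_e\triangleq a_eu_e^{\mathsf T}-w_eb_e^{\mathsf T}.
$$
Both terms have rank one and trace one. Hence $R(P)=0$ exactly at SPA fixed points.

Matrices and tuples of matrices carry the Frobenius norm. For $\xi=(\xi_e)_e$, we write $[\xi,P]\triangleq(\xi_eP_e-P_e\xi_e)_e$.

**Lemma 6.**

1. *The derivative of $\log h$ in the direction $[\xi,P]$ is $\sum_e\operatorname{tr}(\xi_eR_e)$.*
2. *Let $a,b$ be unit vectors and let $b^{\mathsf T}\dot a+\dot b^{\mathsf T}a=0$. There is a matrix $\xi$ with $\xi a=\dot a$, $-\xi^{\mathsf T}b=\dot b$, and $\|\xi\|\le\|\dot a\|+\|\dot b\|$.*
3. *Every tangent vector $\dot P$ of $\mathcal P$ equals $[\xi,P]$ for some $\xi$ with $\|\xi_e\|\le2\|\dot P_e\|/\|P_e\|$.*

*Proof.* The direction in Item 1 is induced by $\dot a_e=\xi_ea_e$ and $\dot b_e=-\xi_e^{\mathsf T}b_e$. It leaves $Z_e$ unchanged, and $u_e^{\mathsf T}\dot a_e+w_e^{\mathsf T}\dot b_e=\operatorname{tr}(\xi_eR_e)$.

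For Item 2, take $\xi=\dot a\,a^{\mathsf H}-\overline b\,\dot b^{\mathsf T}(I-aa^{\mathsf H})$.

For Item 3, represent $\dot P_e$ by a curve of messages through unit vectors $a,b$. Rescale the curve so that $a^{\mathsf H}\dot a=0$ and $Z_e$ is constant. Then $\|\dot P_e\|^2/\|P_e\|^2=\|\dot a\|^2+\|\dot b\|^2$, and Item 2 applies. ∎

In particular, the SPA fixed points are the critical points of $h$ with $h\neq0$.

### 2.3 The Loop-Calculus Transform

Let $\mu$ be an SPA fixed point, scaled so that all $Z_e=1$. Choose invertible matrices $G_e$ such that $a_e$ is the first column of $G_e$ and $b_e$ is the first column of $G_e^{-\mathsf T}$. An LCT absorbs $G_e$ at $e^+$ and $G_e^{-\mathsf T}$ at $e^-$ into the local functions.

This preserves the partition function of every cover and composes $h$ with the conjugation by $(G_e)_e$. The fixed-point messages become $(1,0,\dots,0)^{\mathsf T}$. The fixed-point equations then say that $\mathring f(\boldsymbol x)=0$ whenever $\boldsymbol x$ has exactly one non-zero entry.

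Use the coordinates $a_e=(1,p_e)$, $b_e=(1,q_e)$, and $z=(p,q)\in\mathbb C^n$. Let $S$ be the matrix that exchanges $p$ and $q$, and let $Q$ be the Hessian of $\sum_f\log Z_f$ at $z=0$. The SPA update is $z\mapsto SQz+O(\|z\|^2)$, and so
$$
\log\frac{h}{h(\mu)}=-\tfrac12z^{\mathsf T}(S-Q)z+O(\|z\|^3),\qquad
\det(S-Q)=(-1)^m\det(I-J_\mu). \tag{4}
$$

## 3 A Tilted Symmetric-Subspace Transform

The set $\mathcal L$ consists of the points with $P_e=\psi_e\psi_e^{\mathsf H}$ for unit vectors $\psi_e$. It is a product of complex projective spaces. Let $\nu$ be the probability measure on $\mathcal L$ given by independent, uniformly distributed $\psi_e$.

The group $\prod_e\mathrm{GL}(d_e,\mathbb C)$ acts transitively on $\mathcal P$ by conjugation. The stabilizer of $z=0$ acts on $p$ and $q$ by mutually dual linear maps, hence with determinant one on $z$. Therefore $\mathcal P$ has an invariant, nowhere vanishing holomorphic $n$-form $\omega$. Its restriction to $\mathcal L$, where $q=\overline p$, is non-zero and unitarily invariant. We scale $\omega$ so that this restriction is $\nu$. Comparison with the Fubini–Study density gives
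$$
\omega|_{z=0}=\pm(2\pi\iota)^{-m}\prod_e(d_e-1)!\ dz, \tag{5}
$$
where $\iota$ is the imaginary unit.

Let $A=(A_e)_e$ be matrices of operator norm less than one. Let $\mathsf N^A$ be obtained from $\mathsf N$ by absorbing $(I-A_e)^{-1}$ at every socket $e^+$. Put $B_M\triangleq\prod_e\binom{M+d_e-1}{M}$.

**Lemma 7.** *It holds that*
$$
Z_M(\mathsf N^A)=B_M\prod_e\det(I-A_e)\int_{\mathcal L}h_{\mathsf N}^M\prod_e\bigl(1-\operatorname{tr}(A_eP_e)\bigr)^{-M-d_e}\,d\nu .
$$

*Proof.* Consider one edge and omit its index. Let $\Pi$ be the average of the $M!$ operators that permute the factors of $(\mathbb C^d)^{\otimes M}$, and let $g=(I-A)^{-1}$. Then
$$
\frac{M!\,g^{\otimes M}\Pi}{\det(I-A)}
\overset{(a)}=\int_{\mathbb C^d}(vv^{\mathsf H})^{\otimes M}\mathrm e^{-v^{\mathsf H}(I-A)v}\frac{dv}{\pi^d}
\overset{(b)}=\frac{(M+d-1)!}{(d-1)!}\int\frac{P^{\otimes M}\,d\nu}{(1-\operatorname{tr}(AP))^{M+d}},
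$$
where step $(a)$ is Wick's formula for Hermitian $A$, extended by analyticity, and where step $(b)$ uses polar coordinates.

Contracting $M$ copies of every local function with the edge operators $g_e^{\otimes M}\Pi$ gives $Z_M(\mathsf N^A)$. Contracting them with the operators $P_e^{\otimes M}$ gives $h(P)^M$. ∎

The case $A=0$ is the SST. Holomorphic $n$-forms on $\mathcal P$ are closed, so every cycle $\mathcal C$ homologous to $\mathcal L$ satisfies
$$
Z_M(\mathsf N)=B_M\int_{\mathcal C}h_{\mathsf N}^M\,\omega . \tag{6}
$$

The tilt allows us to insert an arbitrary holomorphic factor into the integral.

**Lemma 8.** *For every $\mathsf N$ and $\delta>0$ there are a constant $C$ and a compact set $K\subset\mathbb C^D$ such that, for all $M\ge1$ and all entire functions $\chi$ on $\mathbb C^D$,*
$$
\Bigl|\int_{\mathcal L}\chi\,h^M\,d\nu\Bigr|\le C\cdot Z^{\delta}_{\mathrm B,M}(\mathsf N)^M\cdot\max_K|\chi| .
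$$

*Proof.* Choose $0<\varepsilon\le1/(2\max_ed_e)$ such that $\|\mathsf N^A-\mathsf N\|\le\delta$ whenever all entries of $A$ have modulus at most $\varepsilon$. On this polydisc, $|\det(I-A_e)|\ge2^{-d_e}$. Hence the integral in Lemma 7 has modulus at most
$$
H\triangleq2^{\sum_ed_e}\,Z^{\delta}_{\mathrm B,M}(\mathsf N)^M .
$$

Let $P^\alpha$ be a monomial in the entries of $P$. The Taylor coefficient of that integral at the corresponding monomial in the entries of $A^{\mathsf T}$ is a positive integer times $\int P^\alpha h^M\,d\nu$. Cauchy's estimate gives $|\int P^\alpha h^M\,d\nu|\le H\varepsilon^{-|\alpha|}$.

Let $K$ be the closed polydisc of radius $2/\varepsilon$. The coefficient of $P^\alpha$ in $\chi$ has modulus at most $(\varepsilon/2)^{|\alpha|}\max_K|\chi|$. Summing over $\alpha$ gives the bound $2^DH\max_K|\chi|$. ∎

## 4 The Graph-Cover Theorem

We use two theorems on Stein manifolds [Hör90, Chapters 5 and 7]. This class contains $\mathbb C^D$ and discs, and it is closed under taking products and closed complex submanifolds.

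- **(S1)** On a Stein manifold, the complex of holomorphic differential forms computes singular cohomology with complex coefficients.
- **(S2)** A holomorphic section of a holomorphic vector bundle on a Stein manifold, given on a closed complex submanifold, extends to the whole manifold. This follows from Cartan's Theorem B.

**Proof of Theorem 2.**

*Upper bound.* Fix a cycle $\mathcal C$ homologous to $\mathcal L$. Since $B_M$ is a polynomial in $M$, (6) gives
$$
\limsup_{M\to\infty}Z^{\delta}_{\mathrm B,M}(\mathsf N)\le\max_{\|\mathsf N'-\mathsf N\|\le\delta}\ \max_{\operatorname{supp}\mathcal C}|h_{\mathsf N'}| .
$$
Let $\delta\downarrow0$ and take the infimum over $\mathcal C$.

*Lower bound.* We may assume $W\triangleq W(\mathsf N)>0$. Define
$$
\mathcal U\triangleq\{P\in\mathcal P:|h(P)|<W\},\qquad\Delta\triangleq\{t\in\mathbb C:|t|<W\}.
$$
We identify $\mathcal U$ with the smooth closed hypersurface $\{t=h(P)\}$ of $\mathcal P\times\Delta$. In particular, $\mathcal U$ is Stein.

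By the definition of $W$, no cycle in $\mathcal U$ is homologous to $\mathcal L$ in $\mathcal P$. Hence some class in $H^n(\mathcal P;\mathbb C)$ takes the value one on $\mathcal L$ and restricts to zero on $\mathcal U$. By (S1), there are a holomorphic function $\varphi$ on $\mathcal P$ and a holomorphic $(n-1)$-form $\eta$ on $\mathcal U$ such that
$$
\int_{\mathcal L}\varphi\,\omega=1,\qquad\varphi\,\omega=d\eta\ \text{ on }\mathcal U .
$$

By (S2), $\eta$ extends to a holomorphic family $\tilde\eta(t)=\sum_{j\ge0}\eta_jt^j$, $t\in\Delta$, of $(n-1)$-forms on all of $\mathcal P$. Thus $\eta=\tilde\eta(h)$ on $\mathcal U$. Below, $d$ acts only on the variable $P$. By the chain rule, the left-hand side of
$$
\varphi\,\omega-d\tilde\eta-dh\wedge\partial_t\tilde\eta=(t-h)\,\zeta\,\omega
$$
vanishes on $\{t=h\}$. This equation therefore defines a holomorphic function $\zeta=\sum_j\zeta_jt^j$ on $\mathcal P\times\Delta$.

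With $\zeta_{-1}\triangleq0$ and Iverson brackets, the coefficient of $t^j$ reads
$$
[j=0]\,\varphi\,\omega-d\eta_j-(j+1)\,dh\wedge\eta_{j+1}=(\zeta_{j-1}-h\zeta_j)\,\omega .
$$
Multiply by $h^j$ and sum over $0\le j<M$. The right-hand side telescopes, and we obtain, on all of $\mathcal P$,
$$
\varphi\,\omega=d\Bigl(\sum_{j=0}^Mh^j\eta_j\Bigr)-h^M\bigl(d\eta_M+\zeta_{M-1}\omega\bigr). \tag{7}
$$

Define $\chi$ on $\mathcal P\times\Delta$ by $\chi\,\omega=d\tilde\eta+t\zeta\omega$. By (S2), extend it to a holomorphic function $\sum_j\chi_jt^j$ on $\mathbb C^D\times\Delta$. The last bracket in (7) equals $\chi_M\omega$.

Fix $\delta>0$ and $0<r<W$. For every $M\ge1$,
$$
1\overset{(a)}=\Bigl|\int_{\mathcal L}\chi_Mh^M\,d\nu\Bigr|
\overset{(b)}\le C\,Z^{\delta}_{\mathrm B,M}(\mathsf N)^M\max_K|\chi_M|
\overset{(c)}\le C'\,Z^{\delta}_{\mathrm B,M}(\mathsf N)^M\,r^{-M},
$$
where step $(a)$ follows from (7) and Stokes' theorem, where step $(b)$ is Lemma 8, and where step $(c)$ is Cauchy's estimate on $K\times\{|t|=r\}$. The constant $C'$ does not depend on $M$. Letting $M\to\infty$ and then $r\uparrow W$ gives $\liminf_MZ^{\delta}_{\mathrm B,M}(\mathsf N)\ge W$.

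*S-NFGs.* Let $\mathsf N+\delta$ be obtained by adding $\delta$ to every local function value. Since $Z_M$ has non-negative coefficients, $Z^{\delta}_{\mathrm B,M}(\mathsf N)=Z_{\mathrm B,M}(\mathsf N+\delta)$. By (1), $W(\mathsf N)=\lim_{\delta\downarrow0}Z_{\mathrm B}(\mathsf N+\delta)$.

The Bethe free energy functions of $\mathsf N+\delta$ are continuous on the compact local marginal polytope. As $\delta\downarrow0$, they increase pointwise to that of $\mathsf N$. Hence their minima converge, and $W(\mathsf N)=Z_{\mathrm B}(\mathsf N)$. ∎

## 5 The Min-Max Value and SPA Fixed Points

We write $\mathcal P_r\triangleq\{P\in\mathcal P:|h(P)|\le r\}$.

### 5.1 Arbitrary NFGs

**Lemma 9.** *If $0<r<r'$ and $[r,r']\cap\mathcal K(\mathsf N)=\emptyset$, then a smooth flow on $\mathcal P$ carries $\mathcal P_{r'}$ into $\mathcal P_r$.*

*Proof.* By the definition of $\mathcal K(\mathsf N)$, there are $\varepsilon>0$ and an open interval $\mathcal I$ with $[r,r']\subset\mathcal I\subset(0,\infty)$ such that $\|R\|\ge\varepsilon$ whenever $|h|\in\mathcal I$. Choose a smooth function $\kappa\colon\mathbb R\to[0,1]$ that has compact support in $\mathcal I$ and equals one on $[r,r']$. Consider
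$$
\dot P=[\xi(P),P],\qquad\xi_e(P)\triangleq-\kappa(|h|)\,R_e^{\mathsf H}/\|R\|^2,
$$
with $\xi\triangleq0$ where $|h|\notin\mathcal I$. Since $\|\dot P\|\le2\|P\|/\varepsilon$, the flow exists for all times. By Lemma 6, the time derivative of $\log|h|$ is $-\kappa(|h|)$. It suffices to run the flow for time $\log(r'/r)$. ∎

**Proof of Theorem 3.** Appendix A shows that $\mathcal K(\mathsf N)$ is finite. Suppose that $W(\mathsf N)>0$ is not in $\mathcal K(\mathsf N)$. Choose $r<W(\mathsf N)<r'$ as in Lemma 9. Some cycle homologous to $\mathcal L$ lies in $\mathcal P_{r'}$. The flow moves it into $\mathcal P_r$, which contradicts the definition of $W(\mathsf N)$. ∎

### 5.2 Regular NFGs

**Definition 10.** An NFG is *regular* if the following conditions hold.

- **(R1)** At every collection of non-zero messages, the differentials of those functions among $(Z_f)_f$ and $(Z_e)_e$ that vanish there are linearly independent.
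- **(R2)** Every SPA fixed point $\mu$ satisfies $\det(I-J_\mu)\ne0$.
- **(R3)** The function $h$ takes distinct values at distinct SPA fixed points.

The next two lemmas are proved in Appendix B.

**Lemma 11.** *Let $\mathsf N$ satisfy (R1), and let $\mathsf N_k\to\mathsf N$. Suppose that $h_{\mathsf N_k}(P_k)\ne0$ and that the residual of $P_k$ for $\mathsf N_k$ tends to zero. Then a subsequence of $(P_k)$ converges to an SPA fixed point of $\mathsf N$.*

**Lemma 12.** *The non-regular NFGs lie in a proper algebraic subset of $\mathcal V$. For almost every $\mathsf N\in\mathcal V$, the function $|h|$ takes distinct values at distinct SPA fixed points.*

**Proof of Theorem 4.** Let $\mathsf N$ be regular. By (4) and (R2), its fixed points are non-degenerate critical points of $h$. By Lemma 11, there are finitely many of them, and $\mathcal K(\mathsf N)$ is the set of their values of $|h|$.

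*Step 1: $W(\mathsf N)>0$.* Lemma 11 gives $\rho>0$ such that $\mathcal K(\mathsf N')\subset[\rho,\infty)$ for all $\mathsf N'$ near $\mathsf N$. Indeed, otherwise we could apply the lemma to a sequence with $h_{\mathsf N_k}(P_k)\to0$.

Suppose that $W(\mathsf N)=0$. The function $W$ is an infimum of continuous functions, so $W<\rho$ near $\mathsf N$. By Theorem 3, $W$ vanishes on a closed ball $\mathcal B$ around $\mathsf N$. Theorem 2 and compactness give $\max_{\mathcal B}|Z_M|^{1/M}\to0$.

Since $Z_M$ has degree $M|\mathcal F|$, Cauchy's estimates on complex lines through $\mathsf N$ imply $|Z_M|^{1/M}\to0$ at every point of $\mathcal V$. However, $Z_M=1$ for the NFG with $f(\boldsymbol x)=[\boldsymbol x=\boldsymbol 0]$ for all $f$. This is a contradiction.

*Step 2: deforming $\mathcal L$.* On $\{h\ne0\}$, use the Riemannian metric
$$
|\dot P|^2\triangleq\min\{\|\xi\|^2:[\xi,P]=\dot P\}+\bigl(d\log|h|(\dot P)\bigr)^2 .
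$$
Along a curve of finite length, both $\|P\|$ and $\log|h|$ stay bounded, so the metric is complete. By Lemma 6, the gradient of $\log|h|$ has norm $\|R\|/\sqrt{1+\|R\|^2}$. Thus Lemma 11 gives the Palais–Smale condition for $\log|h|$.

Near a fixed point $\mu$, the holomorphic Morse lemma gives coordinates $y$ with $h=h(\mu)\exp(-\sum_jy_j^2)$. Hence $\mu$ is a non-degenerate critical point of $\log|h|$ of index $n$. For small $\varepsilon>0$, its descending disc is
$$
\mathcal T_\mu\triangleq\{y\in\mathbb R^n:\|y\|^2\le\varepsilon\}.
$$

By Palais's theorem [Pal63], for a Morse function that satisfies the Palais–Smale condition on a complete manifold, crossing a critical level attaches one handle along each descending disc at that level. Therefore, for $c\in\mathcal K(\mathsf N)$, the group
$$
H_n(\mathcal P_{c\mathrm e^{\varepsilon}},\mathcal P_{c\mathrm e^{-\varepsilon}};\mathbb Z)
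$$
is free on the discs $\mathcal T_\mu$ with $|h(\mu)|=c$.

Start with $\mathcal L$ and visit the levels in $\mathcal K(\mathsf N)$ in decreasing order. Between levels, use Lemma 9. If the current integral cycle has relative class zero at level $c$, it is homologous to a cycle in $\mathcal P_{c\mathrm e^{-\varepsilon}}$, and we continue. Passing all levels would give $W(\mathsf N)=0$. Hence, at some level $c$,
$$
\mathcal L\ \text{ is homologous to }\ \sum_{i=1}^kn_i\mathcal T_{\mu_i}+\mathcal C', \tag{8}
$$
where $k\ge1$, the $n_i$ are non-zero integers, and $\mathcal C'$ is a chain in $\mathcal P_{c\mathrm e^{-\varepsilon}}$. In particular, $W(\mathsf N)\le c$.

*Step 3: evaluating the integrals.* The form $\omega$ is invariant under conjugation, so we may compute at $\mu=\mu_i$ after an LCT. Laplace's method, (4), and (5) give
$$
B_M\int_{\mathcal T_\mu}h^M\omega
=\pm h(\mu)^M\frac{M^m}{(2\pi\iota)^m}\cdot\frac{(2\pi/M)^m}{\sqrt{\det(S-Q)}}\bigl(1+O(M^{-1})\bigr)
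=\frac{\pm h(\mu)^M}{\sqrt{\det(I-J_\mu)}}\bigl(1+O(M^{-1})\bigr).
$$
The contribution of $\mathcal C'$ is exponentially smaller. Thus (6) and (8) give (2), with $c$ in place of $W(\mathsf N)$.

By (R3), the numbers $h(\mu_i)/c$ are distinct points of the unit circle. The Cesàro means of $|Z_M|^2/c^{2M}$ therefore converge to
$$
\sum_i n_i^2/|\det(I-J_{\mu_i})|>0 .
$$
Hence $\limsup_M|Z_{\mathrm B,M}|=c$, and Theorem 2 gives $c\le W(\mathsf N)$. So $c=W(\mathsf N)$. The remaining assertions follow from Lemma 12. ∎

## 6 A Local Condition and Examples

**Proof of Theorem 5.** Apply the LCT and scale the local functions so that all $\mathring f(\boldsymbol 0)=1$. Choose $\lambda<1$ with $\sum_{\boldsymbol x\ne\boldsymbol 0}|\mathring f(\boldsymbol x)|\le\lambda$ for all $f$.

On $\mathcal L$, put $c_e\triangleq|\psi_e(0)|$ and $s_e\triangleq\sqrt{1-c_e^2}$. For a node of degree at least two, let $s_1\ge s_2$ be the two largest values of $s$ at its sockets, and let $c_1,c_2$ be the corresponding values of $c$. Every $\boldsymbol x\ne\boldsymbol 0$ with $\mathring f(\boldsymbol x)\ne0$ has at least two non-zero entries. By the Cauchy–Schwarz inequality,
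$$
|Z_f|\le c_1c_2+\lambda s_1s_2\le\sqrt{1-(1-\lambda^2)s_1^2}.
$$
The final bound also holds at a node of degree one, where $|Z_f|=c_1$. Therefore
$$
|h|^2\le1-(1-\lambda^2)\max_es_e^2\qquad\text{on }\mathcal L. \tag{9}
$$

In (6), take $\mathcal C=\mathcal L$ and substitute $p=v/\sqrt M$. By (9), the region outside a fixed neighborhood of $p=0$ contributes an exponentially small amount. Inside it, the integrand is dominated by a Gaussian function of $v$. By (4) and dominated convergence,
$$
Z_M\to\int_{\mathbb C^m}\exp\Bigl(-\tfrac12(v,\overline v)^{\mathsf T}(S-Q)(v,\overline v)\Bigr)\frac{dv}{\pi^m}=\det(I-J_\mu)^{-1/2}.
$$

Theorem 2 now gives $W\ge1$, and (9) gives $W\le1$. The LCT does not change $W$, because the conjugating group is connected. Example 1 shows that the constant is optimal. ∎

**Example 1 (the largest fixed point need not be selected).** Join two nodes by three binary edges, and let both local functions be $[\boldsymbol x=000]+\tau[\boldsymbol x=111]$, $\tau\neq0$. Counting the copies of a node that are in the state $111$ gives
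$$
Z_M=\sum_{k=0}^M\tau^{2k}\binom Mk^{-1}.
$$

The messages $(1,0)^{\mathsf T}$ form a fixed point with $h=1$. For $|\tau|<1$, Theorem 5 gives $W=1$. For $\tau>1$, we have $Z_M\ge\tau^{2M}$, so the constant in (3) cannot be increased.

For $\tau^2\ne-1$, the messages $(1,1/\tau)^{\mathsf T}$ form another fixed point, with $h=\tau^2/(1+\tau^2)$. At $\tau^2=-9/10$ this value is $-9$, although $W=1$.

**Example 2 (approximate fixed points are needed).** This is a one-node version of an example in [Hua24]. Take one node with a binary loop and local function $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Every cycle of a cover contributes a factor $2$, so $Z_M=M+1$ and $W\ge1$. A critical point of $h$ would be a rank-one idempotent that commutes with a $2\times2$ Jordan block. No such idempotent exists.

**Example 3 (the perturbation is needed).** This construction adapts the cancellation in Long's counterexample to the Mathieu conjecture for $\mathrm{SU}(2)$ [Lon26]. Take one node with three binary loops, and call their idempotents $P$, $P'$, $P''$. Define the local function by the trilinear form
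$$
h=P''_{01}U+P''_{10}V,\qquad U=(P_{00}-P_{01})\operatorname{tr}P',\qquad V=P_{11}P'_{00}+P_{10}P'_{11}.
$$

For a uniform unit vector $\psi\in\mathbb C^2$, the mean of $|\psi_0|^{2i}|\psi_1|^{2j}$ is $i!\,j!/(i+j+1)!$. All other monomials in $\psi,\overline\psi$ have mean zero. Averaging $h^M$ over $P''$ therefore gives zero for odd $M$, and $U^kV^k/(2k+1)$ for $M=2k$.

Writing $P=\psi\psi^{\mathsf H}$ and averaging over $P'$, we obtain
$$
\frac{(\psi_0\psi_1)^k}{(2k+1)(k+1)}\,(\overline\psi_0-\overline\psi_1)^k\sum_{j=0}^k\overline\psi_0^{\,j}\,\overline\psi_1^{\,k-j}.
$$
The mean of this expression is a multiple of $\sum_{i=0}^k(-1)^i\binom ki=0$. Hence $Z_M=0$ for all $M\ge1$.

After multiplication by $P_{01}=\psi_0\overline\psi_1$, the alternating sum runs only over $i<k$. This gives
$$
\int_{\mathcal L}P_{01}\,h^{2k}\,\omega=\frac{(-1)^{k+1}(k!)^2}{(2k+1)\,(2k+2)!}.
$$
The $2k$-th root of the modulus tends to $1/2$. The integral has the same value on every cycle homologous to $\mathcal L$, so $W\ge1/2$.

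## 7 Summary and Open Problems

We have characterized the growth of the average partition function of the covers of an arbitrary complex-valued NFG. The minimization of the Bethe free energy function is replaced by a min-max problem over cycles of messages. For regular NFGs, this problem selects true SPA fixed points and determines the leading asymptotics.

The following questions are not answered here.

- We do not compare the selected fixed point of a DE-NFG with the largest positive semi-definite one. Our theorems therefore do not prove the conjecture of [Hua24] in its stated form.
- Outside Theorem 5, we give no efficient way to identify the selected fixed point. It would be useful to know when the iteration of the SPA finds it.
- Our results concern averages over covers. For complex local functions, the partition function of a typical cover may grow at a different rate.

## Appendix A: Finiteness of $\mathcal K(\mathsf N)$

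We use standard properties of semialgebraic sets [BCR98]: quantifier elimination, semialgebraic choice, polynomial growth of semialgebraic functions of one variable, and uniform cell decomposition.

The set $\mathcal K(\mathsf N)$ is semialgebraic. Suppose that it is infinite, so that it contains an interval $\mathcal I$. Call $(\tau,\varepsilon)\in\mathcal I\times(0,1)$ *bad* if no $P$ satisfies $|h(P)|=\tau$ and $\|R(P)\|\le\varepsilon$.

For fixed $\varepsilon$, the values of $\tau$ that are not bad form a dense semialgebraic subset of $\mathcal I$. Hence only finitely many are bad, and the set of bad pairs has dimension at most one. If $(\tau,\varepsilon)$ is bad, then so is $(\tau,\varepsilon')$ for all $\varepsilon'<\varepsilon$. Thus only finitely many $\tau$ occur in bad pairs. After shrinking $\mathcal I$, we can choose a semialgebraic map $P(\tau,\varepsilon)$ with
$$
|h(P(\tau,\varepsilon))|=\tau,\qquad\|R(P(\tau,\varepsilon))\|\le\varepsilon .
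$$

For every $\tau$ there is an integer $k\ge2$ such that $\|P(\tau,\varepsilon)\|\le\varepsilon^{-k}$ for all $\varepsilon\le1/k$. For fixed $k$, the set of such $\tau$ is semialgebraic. These countably many sets cover $\mathcal I$, so one of them contains an interval $[\tau_0,\tau_1]$ with $\tau_0<\tau_1$.

Fix $\varepsilon\le1/k$. After removing finitely many points, $[\tau_0,\tau_1]$ splits into intervals on which every real coordinate $\theta$ of $P(\cdot,\varepsilon)$ is monotone and continuously differentiable. The number of intervals is bounded independently of $\varepsilon$. On each of them,
$$
\int\frac{|d\theta|}{\max(1,|\theta|)}\le2+2k\log(1/\varepsilon).
$$

Every real coordinate $\theta$ of $P_e$ satisfies $\|P_e\|\ge\max(1,|\theta|)$. Items 1 and 3 of Lemma 6 therefore give
$$
\log\frac{\tau_1}{\tau_0}\le2\varepsilon\sum_e\int_{\tau_0}^{\tau_1}\frac{\|\partial_\tau P_e\|}{\|P_e\|}\,d\tau
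=O\bigl(\varepsilon\log(1/\varepsilon)\bigr).
$$
Letting $\varepsilon\downarrow0$ yields a contradiction. ∎

## Appendix B: Proofs in Section 5.2

### B.1 Proof of Lemma 11

Represent $P_k$ by unit messages, and pass to a subsequence along which these messages converge. We omit the index $k$.

The block of the covector $\sum_fdZ_f/Z_f$ that belongs to $(a_e,b_e)$ is $(u_e,w_e)$. By Lemma 6, its restriction to the kernel of $dZ_e$ has norm $O(\|R_e\|)$. Hence there are scalars $\lambda_e$ with
$$
\sum_f\frac1{Z_f}\,dZ_f-\sum_e\lambda_e\,dZ_e\to0. \tag{10}
$$
Evaluating (10) on the direction that rescales $a_e$ gives $\lambda_eZ_e\to1$. So a coefficient in (10) tends to infinity if the corresponding function vanishes in the limit, and it is bounded otherwise.

Suppose that some function vanishes in the limit. Divide (10) by its largest coefficient in modulus and pass to a further subsequence. In the limit we obtain a non-trivial linear relation among the differentials of the vanishing functions. This contradicts (R1).

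Thus all $Z_e$ and $Z_f$ are non-zero in the limit. The limit is a point of $\mathcal P$ with $h_{\mathsf N}\ne0$, and its residual vanishes by continuity. ∎

### B.2 Proof of Lemma 12

*Condition (R1).* Fix $\mathcal F'\subseteq\mathcal F$ and $\mathcal E'\subseteq\mathcal E$. Consider the map that sends non-zero messages and $\mathsf N$ to
$$
\bigl((Z_f)_{f\in\mathcal F'},(Z_e)_{e\in\mathcal E'}\bigr).
$$
It is a submersion. Indeed, the functions $Z_e$ depend on disjoint sets of variables and have non-zero differentials, and each $Z_f$ can be changed separately by changing $f$. By the parametric form of Sard's theorem, (R1) holds for almost every $\mathsf N$.

*Condition (R2).* On the set $\{(P,\mathsf N):h_{\mathsf N}(P)\ne0\}$, consider the section $d_P\log h_{\mathsf N}$ of the cotangent bundle of $\mathcal P$. At each socket, choose a basis whose first vector is the incoming message.

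Changing the values of $f$ at arguments with exactly one non-zero entry leaves $Z_f$ fixed. It changes arbitrarily the components of the section that belong to the messages entering $f$. The section is therefore transverse to zero. By Sard's theorem, all fixed points are non-degenerate critical points for almost every $\mathsf N$. By (4), this is (R2).

*Distinct values.* Let $\mathsf N$ satisfy (R1) and (R2). By Lemma 11 and the implicit function theorem, the fixed points of all $\mathsf N'$ in a ball around $\mathsf N$ form finitely many distinct holomorphic branches $\mu_i(\mathsf N')$.

By stationarity, the gradient of $\log h_{\mathsf N'}(\mu_i(\mathsf N'))$ with respect to $f$ is the tensor product of the messages entering $f$, divided by $Z_f$. These gradients determine $\mu_i$. Hence, for $i\ne j$, the ratio $h_{\mathsf N'}(\mu_i)/h_{\mathsf N'}(\mu_j)$ is a non-constant holomorphic function. It has modulus one only on a set of measure zero.

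Countably many such balls cover the NFGs that satisfy (R1) and (R2). This proves the second assertion of the lemma and shows that almost every NFG is regular.

Finally, the failure of (R1), (R2), or (R3) is expressed by the solvability of polynomial equations and inequations over $\mathbb C$. By Chevalley's theorem, the non-regular NFGs form a constructible set. A constructible set of measure zero lies in a proper algebraic subset. ∎
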